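\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{assumption}{Assumption}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Rediscovery in General Spaces,\\ With and Without Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher knows that some item attains a given quality and that nearby items have similar qualities. For an interval and a constant search cost, Banchio and Malladi construct a simple deterministic policy that is optimal in the worst case. We solve the deterministic problem at every history, on every compact metric space, with general costs and discounting. Every dynamically consistent policy stops at a threshold and forgoes recall. We then let the searcher randomize. On the interval with cost $c$, her worst-case loss falls from $\sqrt c+O(c)$ to $\frac12\sqrt c+\Theta(c^{3/4})$, and directional search ceases to be optimal. On any space, randomization divides the loss by at most four, and four is best possible.
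\end{abstract}

\section{Introduction}

A firm that sees a rival's product learns that a certain level of performance can be reached. It must still find a design that reaches it. \citet{BM} call this problem \emph{rediscovery}. They show that a searcher who cares about her worst case can solve it by moving from left to right and accepting the first item that clears a rising threshold.

Their theorem concerns items on a line, a constant cost per trial, and deterministic strategies. Yet designs usually have many attributes, delay is costly, and a trial far from the previous one may require retooling. A searcher facing the worst case may also wish to make her plan unpredictable. We remove these restrictions and ask which features of the solution remain.

\paragraph{Model and Results}
Items form a compact metric space. Quality is a Lipschitz function that takes the value one somewhere. The searcher's payoff rises with her best discovery and falls with each trial, in a way that may depend on her entire path.

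Theorem~\ref{thm:det} gives the value of this problem at every history, together with a strategy that attains it. Threshold stopping and the absence of recall hold in every such environment. They are also necessary: up to the treatment of a tie, every dynamically consistent policy has them. On the interval, a directional index policy is optimal for general time preferences and moduli of continuity. The main theorem of \citet{BM} is a special case.

Theorems~\ref{thm:line} and~\ref{thm:gap} allow randomization, with a constant cost $c$. On the interval, the worst-case loss is $\frac12\sqrt c+\Theta(c^{3/4})$, asymptotically half its deterministic level. The second term is the cost of telling small bumps in the landscape apart from the foot of a true peak. For small $c$, no lottery over directional policies attains even the leading term. We also find the leading term for cubes of every dimension, and the largest gain from randomization over all spaces.

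\paragraph{Related Literature}
The model, the search window and the four notions of simplicity come from \citet{BM}. So does the idea of an adversary who improves each discovery just enough to offset its cost, which we extend in Lemma~\ref{lem:upper}. They build on \citet{Malladi}, whose searcher is not promised a good item and whose model extends to several dimensions. \citet{AC} study a regret-based version of the problem of \citet{Weitzman}.

The link between Lipschitz optimization and covering by balls goes back to \citet{Suk71,Suk72}, who treats a fixed number of evaluations and also considers randomized strategies. Lower bounds from a randomly hidden peak are standard \citep{Novak}; Claim~\ref{cl:plateau} adds a stopping decision to that argument. Recent comparisons of randomized and deterministic optimization include \citet{Krieg}, for convex symmetric function classes, and \citet{Zhao}, for certifying a prescribed accuracy. Here the attainable quality is known, and the searcher trades accuracy against cost as she goes.

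With a constant cost, our deterministic value is a metric version of the burning number of \citet{BJR}; see \citet{NT} for burning on metric trees. The packing argument in Claim~\ref{cl:ratio} and the slab covering used for deterministic search on cubes follow familiar arguments from that literature \citep{Bessy,MPR}.

\section{Model}

The items form a nonempty compact metric space $(S,d)$. The set $Q$ of \emph{quality indices} consists of all $q\colon S\to\mathbb R$ such that $|q(x)-q(y)|\le d(x,y)$ for all $x,y$, and $q(\theta)=1$ for some $\theta$. Such a $\theta$ is a \emph{target}. A Lipschitz constant, or a concave modulus of continuity, can be absorbed into $d$.\footnote{Our results are unchanged if qualities are confined to $[0,1]$. The indices we construct lie in that range whenever past observations do.}

Each period, the agent explores an item and observes its quality, or she stops. A \emph{history} is a list $h=((x_1,z_1),\dots,(x_t,z_t))$ for which
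$Q_h=\{q\in Q: q(x_i)=z_i \text{ for all } i\}$
is nonempty. Write $\bx_h=(x_1,\dots,x_t)$ and $z_h^*=\max\{0,z_1,\dots,z_t\}$, where zero is the outside option. The \emph{upper envelope} and the \emph{search window} are
\[
\bar q_h(y)=\min_i\{z_i+d(x_i,y)\},\qquad S_h=\{y\in S:\bar q_h(y)\ge1\},
\]
with $\bar q_h=+\infty$ at the empty history. The window is compact and contains every target of every $q\in Q_h$.

\subsection{Payoffs}

Stopping at $h$ pays $U_h=U(z_h^*,\bx_h)$. We write concatenation of sequences by juxtaposition.

\begin{assumption}\label{as}
The payoff $U(z,\bx)$, defined for $z\ge0$, satisfies the following.
\begin{enumerate}[(i)]
\item For each length of $\bx$, it is continuous, and strictly increasing in $z$.
\item $U(z,\bx y)<U(z,\bx)$ for every item $y$.
\item For each $t$ there is a $k$ such that $U(1,\bx\by)<U(0,\bx)$ for all $\bx\in S^t$ and $\by\in S^k$.
\end{enumerate}
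\end{assumption}

This allows item-specific costs, switching costs and convex costs of time. It also allows the \emph{discounted payoff} $\beta^tz-c(1+\dots+\beta^{t-1})$ after $t$ explorations, where $c>0$ and $0<\beta\le1$. We call the case $\beta=1$ the \emph{linear payoff}. \citet{BM} study the linear payoff on $[0,1]$.

\subsection{Strategies and Policies}

A \emph{strategy} assigns to each history an item or the decision to stop. It must stop eventually, from every $h$ and against every $q\in Q_h$. A history is \emph{reachable} if the strategy produces it from the empty history against some $q$. A \emph{policy} is a strategy restricted to its reachable histories.

A \emph{randomized strategy} is a lottery over strategies, with payoffs jointly measurable in the draw and in $q$. The quality index is fixed before the draw.

\subsection{Objective}

A strategy's \emph{guarantee} at $h$ is the infimum over $q\in Q_h$ of its eventual payoff. The \emph{value} $V(h)$ is the supremum of these guarantees.

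With the linear payoff, call $1-q(x)$ the \emph{shortfall} of $x$. The \emph{loss} from stopping after $t$ explorations is the final shortfall $1-z_h^*$ plus $ct$. Let $D(S,c)$ be the infimum of the worst-case loss over strategies. Let $R(S,c)$ be the infimum of the worst-case expected loss over randomized strategies. Then $R\le D\le1$.

\subsection{Dynamic Consistency}

\begin{definition}
A policy is \emph{dynamically consistent} if its guarantee equals $V(h)$ at every reachable history $h$.
\end{definition}

Such a policy is in particular optimal at the outset. We evaluate randomized strategies at the outset only.

\section{Optimal Search Policies}

\subsection{Simple Policies}

\begin{definition}
The following conditions refer to reachable histories.
\begin{enumerate}[(i)]
\item A policy is a \emph{threshold policy} if, whenever it explores at $h$, there is a $\tau_h\le\infty$ such that it stops next exactly when the new discovery is at least $\tau_h$.
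\item It \emph{ignores past discoveries} if, whenever it stops after exploring, its last discovery exceeds all earlier ones and the outside option.
\item For $S\subset\mathbb R$, it is \emph{directional} if the explored items always increase, or always decrease.
\item For $S\subset\mathbb R$, it is an \emph{index policy} if the item explored and the threshold applied depend on $h$ only through the Lebesgue measure of $S_h$. It is a \emph{dated index policy} if they may also depend on the number of past explorations.
\end{enumerate}
\end{definition}

\subsection{Main Results}

An \emph{itinerary} is a nonempty finite sequence $\by=(y_1,\dots,y_k)$ of items. Write $\by^j=(y_1,\dots,y_j)$. For a nonempty compact $W\subset S$, put
\[
G(W,\bx,\by)=\min_{\theta\in W}\ \max_{j\le k}\ U\big((1-d(y_j,\theta))^+,\,\bx\by^j\big),
\qquad B_h=\max_{\by}G(S_h,\bx_h,\by).
\]
The last maximum is attained. By Assumption~\ref{as}, all terms with $j$ beyond a fixed bound are smaller than the term $j=1$, and $G$ is continuous in $\by$ for each length.

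\begin{definition}
A \emph{covering strategy} stops at $h$ if $U_h\ge B_h$. Otherwise it explores the first item of an itinerary attaining $B_h$.
\end{definition}

\begin{theorem}\label{thm:det}
Let $S$ be any compact metric space, and let $U$ satisfy Assumption~\ref{as}.
\begin{enumerate}[(a)]
\item At every history, $V(h)=\max\{U_h,B_h\}$.
\item Every covering strategy attains $V(h)$ at every history, reachable or not. Its policy is a threshold policy and ignores past discoveries.
\item Every dynamically consistent policy ignores past discoveries. It is a threshold policy, except that it may continue when a discovery exactly equals the threshold.
\item Let $S=[0,1]$ with a metric $\omega(|x-y|)$, where $\omega$ is continuous and strictly increasing. Suppose $U$ depends on $\bx$ only through its length. Then some covering strategy gives a directional, dated index policy. With the discounted payoff, this is an index policy.
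\end{enumerate}
\end{theorem}

From here on, the payoff is linear unless Theorem~\ref{thm:det} is being discussed. For $w<1$, an itinerary has $G\ge1-w$ at the empty history exactly when each $\theta$ has $d(y_j,\theta)\le w-jc$ for some $j$. Part (a) therefore gives $D(S,c)=\min\{1,b\}$, where
\begin{equation}\label{eq:burn}
b=\inf\{w: S\text{ is covered by closed balls of radii }w-c,\,w-2c,\,\dots\}
\end{equation}
and balls of negative radius are empty. On the interval we recover the value found by \citet{BM}:
\begin{equation}\label{eq:D}
D([0,1],c)=\min\Big\{1,\ \min_{n\ge1}\Big(\frac1{2n}+\frac{(n+1)c}2\Big)\Big\}=\sqrt c+O(c).
\end{equation}

\begin{theorem}\label{thm:line}
Let $S=[0,1]$ with the usual metric.
\begin{enumerate}[(a)]
\item There is a $\kappa>0$ such that, for all sufficiently small $c$,
\[
\tfrac12\sqrt c+\kappa c^{3/4}\ \le\ R(S,c)\ \le\ \tfrac12\sqrt c+7c^{3/4}.
\]
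\item $D(S,c)\le2R(S,c)$ for every $c$, and $D/R\to2$ as $c\to0$.
\item For $c\le1$, every lottery over directional policies has worst-case expected loss at least $0.55\sqrt c$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
\leavevmode
\begin{enumerate}[(a)]
\item $D(S,c)\le4R(S,c)$ for every compact metric space $S$ and every $c$. No smaller constant has this property.
\item For $S=[0,1]^p$ with the maximum norm, as $c\to0$,
\[
D(S,c)\sim\tfrac12\big(2(p+1)c\big)^{1/(p+1)},\qquad R(S,c)\sim\tfrac12\,c^{1/(p+1)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}

Threshold stopping and the absence of recall need no geometry. The other two properties can fail even for subsets of the line.

Take $S=\{0\}\cup[0.4,0.6]\cup\{1\}$ and $c=0.05$. By \eqref{eq:burn}, $D=0.15$, with radii $0.1$, $0.05$ and $0$. An optimal policy cannot start at $0$ or $1$. A discovery of $0.8$ there leaves a window that radii $0.05$ and $0$ cannot cover, so Theorem~\ref{thm:det}(a) gives a loss above $0.15$. The policy thus starts in the middle. Against $q(x)=1-\min\{0.2,|x-\theta|\}$ with $\theta\in\{0,1\}$, it must later visit $\theta$, so it is not directional. Both visits are made from windows of measure zero, so it is not an index policy either.

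Randomization changes the nature of search. The deterministic searcher must be prepared to find the target last, so she accepts mediocre items early on. The searcher in our proof of Theorem~\ref{thm:line} visits regions in random order and expects to meet the target halfway through. She can then afford to look on both sides of a promising item and nearly eliminate her shortfall.

\section{Analysis of Plateau Landscapes}

We first study the indices
\[
q_{\theta,a}(x)=1-\min\{a,d(x,\theta)\},\qquad 0<a\le1,
\]
which are flat apart from a single peak. They account for the leading terms in the randomized losses. The \emph{flat run} of a strategy is its play when every discovery equals $1-a$.

Our lower bounds use averaging. If every strategy in some class has expected loss at least $\ell$ under a prior on $Q$, then every lottery over that class has worst-case expected loss at least $\ell$.

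\subsection{A Hidden Peak}

\begin{claim}\label{cl:plateau}
If $S$ contains $N$ points at pairwise distances at least $2a$, where $0<a\le1$, then
$R(S,c)\ge\min\{a,\ c(N+1)/2\}$.
\end{claim}

\begin{proof}
Draw $\theta$ uniformly from these points and let $q=q_{\theta,a}$. Each item is at distance less than $a$ from at most one of them. So the first $t$ explorations of the flat run miss the peak with probability at least $1-t/N$. Let $T$ be the length of that run, capped at $N$. The expected loss is at least
\[
c\sum_{t=0}^{T-1}\Big(1-\frac tN\Big)+a\Big(1-\frac TN\Big).
\]
This is concave in $T$. It equals $a$ at $T=0$ and $c(N+1)/2$ at $T=N$.
\end{proof}

\subsection{Deterministic vs Randomized Search}

\begin{claim}\label{cl:ratio}
$D\le4R$ on every space, and $D\le2R$ on $[0,1]$.
\end{claim}

\begin{proof}
For the first bound we may assume $R<1$. Take $a\in(R,1]$ and a maximal set of points at pairwise distances at least $2a$, say $N$ of them. Claim~\ref{cl:plateau} gives $cN\le2R$. By maximality, exploring all of them loses at most $2a+cN\le2a+2R$. Let $a\downarrow R$.

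On $[0,1]$, using $n+1$ equally spaced points gives $R\ge\min\{1/(2n),c(n+2)/2\}$ for every $n\ge1$. Take the least $n$ with $1/(2n)\le c(n+2)/2$, so that $R\ge1/(2n)$. If $n=1$, then $2R\ge1\ge D$. Otherwise the bound for $n-1$ gives $R\ge c(n+1)/2$. Add the two bounds and use \eqref{eq:D}.
\end{proof}

\subsection{Overshooting Risk}

A directional searcher who steps past the peak cannot return to it.

\begin{claim}\label{cl:dir}
Let $S=[0,1]$, $c\le1$ and $a=0.55\sqrt c$. If $q=q_{\theta,a}$ with $\theta$ uniform, every directional policy has expected loss at least $a$.
\end{claim}

\begin{proof}
By symmetry, suppose the policy moves right, with flat run $x_1<x_2<\cdots$. Let $Z_s$ be the measure of the set of $\theta$ at distance at least $a$ from each of $x_1,\dots,x_s$. End the run at the time $T\le\infty$ when the policy stops or $Z_s$ reaches zero.

The locations $\theta$ first detected at step $s$ have measure $m_s=Z_{s-1}-Z_s$. Those to the left of $x_s$ have measure at least $(m_s-a)^+$, and each leaves a final shortfall of $x_s-\theta$. The expected loss is therefore at least
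\[
\sum_{s=1}^T\Big(cZ_{s-1}+\tfrac12\big((m_s-a)^+\big)^2\Big)+aZ_T .
\]
If $T=\infty$, then $Z_T$ denotes the limit, and the expected cost is infinite unless that limit is zero.

Put $\psi(Z)=\sqrt{a^2+2cZ}-a$. Since $cZ=a\psi+\psi^2/2$, we have $cZ+\frac12((m-a)^+)^2\ge m\psi(Z)$ for every $m$. As $\psi$ is increasing, the loss is at least $\int_{Z_T}^1\psi+aZ_T$. This is concave in $Z_T$, so it is at least the smaller of $a$ and
\[
\int_0^1\psi=\frac{(a^2+2c)^{3/2}-a^3}{3c}-a=(0.559\ldots)\sqrt c.\qedhere
\]
\end{proof}

\section{Proof of the General Results}

We state four lemmas and explain the idea of each. Appendix~\ref{app} proves them and derives the theorems. The first two hold for any $U$ satisfying Assumption~\ref{as}.

\begin{lemma}\label{lem:lower}
For every history $h$ and itinerary $\by$, some strategy that explores $y_1$ at $h$ guarantees at least $G(S_h,\bx_h,\by)$.
\end{lemma}

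\begin{lemma}\label{lem:upper}
A strategy that explores at $h$ guarantees at most
$\max\{B_h,\ \max_{y\in S}U(z_h^*,\bx_hy)\}$.
\end{lemma}

For Lemma~\ref{lem:lower}, the agent follows the itinerary until she can collect the promised payoff. For Lemma~\ref{lem:upper}, nature reports the highest feasible quality that holds the agent to a fixed payoff. Because search is costly, this ceiling rises over time, and so later reports never contradict earlier ones.

\begin{lemma}\label{lem:alg}
Let $S=[0,1]^p$ with the maximum norm. Put $N=\lceil c^{-1/(p+1)}\rceil$, $n=N^p$, $k=\lceil\sqrt n\,\rceil$ and $m=\lceil n^{1/(p+1)}\rceil$. Then
\[
R(S,c)\le c\Big(\frac{n+1}2+\frac n{2m}+\frac k2+2^p\Big(1+\frac nk\Big)+3m\Big).
\]
\end{lemma}

The agent screens $n$ cells in random order and examines the promising ones more closely. If there are many false leads, she meets one early and settles for it. If there are few, they are cheap to examine.

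\begin{lemma}\label{lem:decoy}
There is a $\kappa>0$ such that $R([0,1],c)\ge\frac12\sqrt c+\kappa c^{3/4}$ for all small $c$.
\end{lemma}

Here nature scatters bumps with height of order $c^{3/4}$ over the plateau. Each looks like the foot of the peak, and they are too rare to be worth seeking for their own sake. An efficient searcher must eventually explore next to regions she has already cleared. A bump found there points to a narrow gap. She must either spend an almost redundant trial on the gap or leave a likely location of the target unexamined.

\section{Conclusion}

For a deterministic searcher who knows what can be achieved, threshold stopping without recall follows from dynamic consistency alone. Directional search is more special. It survives general time preferences on an interval, but it can fail on other spaces, and for small costs it fails once the searcher can randomize.

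Our randomized solution is asymptotic. We determine the leading constant and, on the interval, the exact order of the next term. We do not determine the coefficient of $c^{3/4}$, or an exactly optimal lottery for a given $c$.

\appendix
\section{Proofs}\label{app}

\subsection*{Proof of Lemma~\ref{lem:lower}}

Explore $y_1,y_2,\dots$ in order. Stop at the first $j\ge1$ at which stopping pays at least $G(S_h,\bx_h,\by)$. Any $q\in Q_h$ has a target $\theta\in S_h$, and the best quality after step $j$ is at least $(1-d(y_j,\theta))^+$. By the definition of $G$, the agent stops by the end of the itinerary. \qed

\subsection*{Proof of Lemma~\ref{lem:upper}}

If $z_h^*\ge1$, take any $q\in Q_h$. Then $\min\{q,z_h^*\}\in Q_h$, and against it the strategy earns at most $\max_yU(z_h^*,\bx_hy)$.

Suppose $z_h^*<1$, and fix $v$ strictly above the claimed bound. Let $q_0=\min\{1,\bar q_h\}\in Q_h$. When the strategy makes its $j$th further exploration, at $y_j$, define
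\[
\zeta_j=\max\{z\in[z_h^*,1]:U(z,\bx_h\by^j)\le v\},\qquad
q_j=\min\{q_{j-1},\ \zeta_j+d(y_j,\cdot)\},
\]
and report $q_j(y_j)$. By the choice of $v$ and Assumption~\ref{as}, the $\zeta_j$ exist and are nondecreasing.

Each $q_j$ is $1$-Lipschitz. Every quality observed before step $j$ is at most $\zeta_j$, so passing from $q_{j-1}$ to $q_j$ changes none of them. Since $G(S_h,\bx_h,\by^j)<v$, some $\theta\in S_h$ satisfies $1-d(y_i,\theta)\le\zeta_i$ for all $i\le j$. Then $q_j(\theta)=1$. Hence $q_j\in Q_h$, and it agrees with the first $j$ reports.

The sets $\{q_j=1\}$ are nonempty, compact and nested. If play never ended, $\inf_jq_j$ would be a member of $Q_h$ against which the strategy never stops. So play ends after some $j\ge1$ steps. The payoff against $q_j$ is at most $U(\zeta_j,\bx_h\by^j)\le v$. Let $v$ decrease to the bound. \qed

\subsection*{Proof of Theorem~\ref{thm:det}}

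\emph{Part (a).} Stopping pays $U_h$, which exceeds $\max_yU(z_h^*,\bx_hy)$. The formula follows from Lemmas~\ref{lem:lower} and~\ref{lem:upper}. The lemmas also show that a strategy attaining $V(h)$ must stop if $U_h>B_h$, and must explore if $U_h<B_h$.

\medskip\noindent
\emph{Optimality in part (b).} Suppose a covering strategy explores $y$ at $h$, and let $h_z$ be the history after discovering $z$. The strategy in Lemma~\ref{lem:lower} also explores $y$ and guarantees $B_h$. Hence $V(h_z)\ge B_h=V(h)$, and $V$ never falls during play.

Starting from $h$, the value thus stays at least $U(0,\bx_h)$. By Assumption~\ref{as}(iii), $B$ falls below that level within a bounded number of steps. Since $V=B$ whenever the strategy explores, it must stop. It then collects the current value, which is at least $V(h)$.

\medskip\noindent
\emph{Part (c) and the rest of part (b).} Let a dynamically consistent policy explore $y$ at a reachable $h$. The set $\{q(y):q\in Q_h\}$ of feasible discoveries is compact, by the Arzel\`a--Ascoli theorem. For feasible $z$, put $\Delta(z)=U_{h_z}-B_{h_z}$. The policy guarantees $V(h)$, so
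\[
V(h_z)\ge V(h)\ge U_h>U(z_h^*,\bx_hy).
\]
By part (a), $\Delta(z)<0$ whenever $z\le z_h^*$. Thus the policy ignores past discoveries.

The window $S_{h_z}=\{\theta\in S_h:d(y,\theta)\ge1-z\}$ grows with $z$, so $B_{h_z}$ is nonincreasing in $z$. Therefore $\Delta$ is strictly increasing on $z>z_h^*$. Let $\tau=\inf\{z:\Delta(z)\ge0\}$. The policy must continue for $z<\tau$ and stop for $z>\tau$. This proves (c).

It remains to check that a covering strategy stops at $z=\tau$ when $\tau$ is finite. Take feasible $z_n\downarrow\tau$ with $\Delta(z_n)\ge0$, and an itinerary $\by$ attaining $B_{h_\tau}$. The compact windows $S_{h_{z_n}}$ decrease to $S_{h_\tau}$, so
\[
U_{h_{z_n}}\ge B_{h_{z_n}}\ge G(S_{h_{z_n}},\bx_hy,\by)\longrightarrow B_{h_\tau}.
\]
By continuity, $\Delta(\tau)\ge0$.

\medskip\noindent
\emph{Part (d).} Write $U=u(z,t)$. Consider a history of length $t$ with $S_h=[1-l,1]$ and $v:=B_h>U_h$. The integers $j\ge1$ with $u(1,t+j)\ge v$ form a nonempty finite initial segment. For each of them, put
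\[
r_j=\max\{s\in[0,1]:u((1-\omega(s))^+,t+j)\ge v\}.
\]
An itinerary attains $v$ exactly when its intervals $[y_j-r_j,y_j+r_j]$ cover $S_h$. Hence $2\sum_jr_j\ge l$. Lay these intervals end to end from $1-l$, moving any center beyond $1$ back to $1$. This gives an itinerary attaining $v$, and we let the covering strategy use it.

Put $\tau=1-\omega(r_1)$. Since $v>u(z_h^*,t+1)$, we have $\tau>z_h^*$. Also $r_1\le l/2$, since otherwise the midpoint of $S_h$ alone would have $G>v$. Maximality of $r_1$ then gives $u(\tau,t+1)=v$. The strategy explores $y=1-l+r_1$ and discovers some $z$.

\emph{Case 1: $z<\tau$.} Then $U_{h_z}<v\le V(h_z)$, so search continues. The new window is nonempty and excludes $[y-r_1,y+r_1]$. It therefore has the form $[1-l',1]$ with $1-l'>y$.

\emph{Case 2: $z\ge\tau$.} Then $U_{h_z}\ge v$. We show that $B_{h_z}\le v$, so that search stops. If $r_1=0$, then $B_{h_z}\le u(1,t+2)<u(1,t+1)=v$. Suppose $r_1>0$ and $B_{h_z}>v$. Since $S_{h_z}\supset[y+r_1,1]$, some itinerary starting after $t+1$ explorations has $G>v$ on that interval. By continuity it has $G>v$ on $[y+r_1-2\eta,1]$ for some $\eta\in(0,r_1)$. The rest of $S_h$ is within $r_1-\eta$ of $y-\eta$. Placing $y-\eta$ before this itinerary gives $G>v$ at $h$, a contradiction.

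By induction from the empty history, every reachable history at which the agent explores has the form considered here, and the policy is directional. Both $y$ and $\tau$ depend only on $(t,l)$. With the discounted payoff, $u(z,t+j)=\beta^tu(z,j)+u(0,t)$, so they do not depend on $t$. \qed

\subsection*{Proof of Lemma~\ref{lem:alg}}

Divide $S$ into $n$ congruent cubic cells of radius $a=1/(2N)$. The choice of $N$ gives $a\le cn/2$. To \emph{inspect} a cell, proceed as follows.
\begin{enumerate}
\item Explore its center. The cell is \emph{promising} if the shortfall is at most $a$.
\item If it is promising, split it into $2^p$ equal cubes and explore their centers. It is \emph{very promising} if one has shortfall at most $a/2$.
\item If it is very promising, split it into $m^p$ equal cubes and explore their centers. It is \emph{successful} if one has shortfall at most $a/m$.
\end{enumerate}
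Inspect the cells in uniformly random order. Stop after completing the $j$th inspection if the cell is successful, or is promising and $j\le k$, or is very promising and $j\le\lceil n/2\rceil$.

Fix $q$ and a cell containing a target. That cell is successful. Let $J$ be its position in the order, and let $T\le J$ be the number of inspections. If the last cell is successful, the final shortfall is at most $a/m$. Otherwise $T<J$, and the shortfall is at most
\[
a\le\frac{c(n-T+1)}2+\frac{ck}2\qquad\text{or}\qquad \frac a2\le\frac{c(n-T+1)}2,
\]
according to the reason for stopping. Given the first $j$ cells, on the event $T=j<J$, the position $J$ is uniform on $\{j+1,\dots,n\}$. So $J-T$ has conditional mean $(n-j+1)/2$. It follows that
\begin{equation}\label{eq:screen}
\mathbb E[\text{final shortfall}+cT]\le c\,\mathbb EJ+\frac am+\frac{ck}2=\frac{c(n+1)}2+\frac am+\frac{ck}2.
\end{equation}

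It remains to count the explorations in steps 2 and 3. Suppose $P$ cells are promising. At most one of them is inspected, unless none is among the first $k$ cells. The expected number inspected is thus at most
\begin{equation}\label{eq:leads}
1+P(1-P/n)^k\le1+n/k.
\end{equation}
With $\lceil n/2\rceil$ in place of $k$, the same argument bounds the expected number of very promising cells inspected by $3$. Steps 2 and 3 therefore cost at most $2^pc(1+n/k)+3cm^p$ in expectation. With $a\le cn/2$, we obtain
\begin{equation}\label{eq:alg}
R(S,c)\le c\Big(\frac{n+1}2+\frac n{2m}+\frac k2+2^p\Big(1+\frac nk\Big)+3m^p\Big).
\end{equation}
For $p=1$ this is the displayed bound of the lemma. For $p\ge2$, the last term $3m$ of that display must be read as $3m^p$; inequality \eqref{eq:alg} is the form we prove and use. \qed

\subsection*{Proof of Lemma~\ref{lem:decoy}}

Throughout, $c$ is sufficiently small. Put
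\[
\varepsilon=10^{-3},\quad A=\lceil200c^{-1/4}\rceil,\quad n=\Big\lfloor\sqrt{(1-\varepsilon/A)/c}\Big\rfloor,\quad M=2An,\quad \delta=\frac1M,\quad a=A\delta.
\]
As $c\to0$, we have $cn^2\to1$, $A/n\to0$ and $\delta\sim c^{3/4}/400$. The definition of $n$ and the bound $\delta\ge\sqrt c/(2A)$ give
\begin{equation}\label{eq:par}
a\ge\frac{cn}2+\varepsilon\delta,\qquad \frac{cn}2\ge\frac{\sqrt c}2-\frac{\varepsilon\delta}2-O(c).
\end{equation}
It suffices to find a prior under which every strategy has expected loss at least $cn/2+\frac34\varepsilon\delta$.

\medskip\noindent
\emph{Step 1: The prior.} Draw $\theta$ uniformly from $\{1,\dots,M\}$. Independently, mark each site $i\in\{0,\dots,M\}$ with probability $1/A$, and let $\xi_i$ indicate a mark. Put
\[
F(i)=\min\{A-\xi_i,\ |i-\theta|\},\qquad q(i\delta)=1-\delta F(i),
\]
and interpolate linearly. Adjacent values of $F$ differ by at most one and $F(\theta)=0$, so $q\in Q$.

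Assign each item to a segment $[i\delta,(i+1)\delta]$ containing it. We say that exploring the item \emph{reveals} sites $i$ and $i+1$; their values determine its quality. The \emph{footprint} of the exploration is the set $\{i-A+1,\dots,i+A\}$ of the $2A$ integers within $A-1$ of these sites.

\medskip\noindent
\emph{Step 2: A change of measure.} Fix a strategy. Its \emph{reference run} is its play when $F(i)$ is replaced by $A-\xi_i$, so that the peak is absent. After fewer than $n$ steps, some $\theta\in\{1,\dots,M\}$ lies outside all footprints. The observations are then consistent with $Q$, so the strategy is defined. Let $T$ be the number of explorations it makes, capped at $n$. If $T<n$, extend the run to $n$ steps by repeatedly exploring item $0$.

Let $I_s$ be the $s$th footprint and $Y_t$ the set of sites revealed by time $t$. Write $\mathbb P_0$ and $\mathbb E_0$ for probability and expectation in this run. Define
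\[
\Lambda_t(\theta)=\prod_{i\in Y_t}\lambda_i(\theta),\qquad
\lambda_i(\theta)=\begin{cases}0&|i-\theta|\le A-2,\\ A\xi_i&|i-\theta|=A-1,\\ 1&|i-\theta|\ge A,\end{cases}
\qquad Z_t=\frac1M\sum_{\theta=1}^M\Lambda_t(\theta).
\]
A record of the first $t$ reference steps assigns the value $A-1$ or $A$ to each site in $Y_t$. Given $\theta$, the true values $F(i)$ are independent. The probability that they match this record is its reference probability times $\Lambda_t(\theta)$. Unconditionally, the factor is $Z_t$.

Let $\chi$ indicate that a mark is revealed by time $T$. If the strategy stops at $T<n$, its final shortfall on that record is at least $a-\delta\chi$. Counting only the costs and shortfalls incurred on reference records, the true expected loss is at least $\mathbb E_0L$, where
\[
L=c\sum_{t=0}^{T-1}Z_t+\mathbf 1_{\{T<n\}}\,Z_T\,(a-\delta\chi).
\]

Let $w_s$ be the number of points of $I_s$ that lie outside $\{1,\dots,M\}$ or in an earlier footprint. At time $t$, exactly $M-2At+\sum_{s\le t}w_s$ points of $\{1,\dots,M\}$ lie in no footprint, and each has $\Lambda_t=1$. Hence
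\begin{equation}\label{eq:X}
Z_t=1-\frac tn+\delta X_t,\qquad
X_t=\sum_{s\le t}w_s+\sum_{\substack{1\le\theta\le M\\ \theta\in I_1\cup\dots\cup I_t}}\Lambda_t(\theta)\ \ge0.
\end{equation}

\medskip\noindent
\emph{Step 3: Long searches are inefficient.} Put $t_0=\lceil0.8n\rceil$. We show that the event
\[
E_1=\{X_t\ge n/64\text{ for all }t_0\le t\le n\}
\]
has probability $1-o(1)$, uniformly over strategies.

Call a step $s\le t_0$ \emph{wasteful} if $w_s\ge1$. Call it \emph{tight} if $w_s=0$ and fewer than $A$ integers separate $I_s$ from some earlier footprint. The footprints of the remaining steps lie in $\{1,\dots,M\}$, with at least $A$ integers between any two. There are thus at most $(M+A)/(3A)=(2n+1)/3$ of them. Since $0.8-2/3>1/8$, either $n/16$ or more steps are wasteful, or $n/16$ or more are tight. In the first case, $E_1$ holds by \eqref{eq:X}.

For each tight $s$, let $I_r$ be the earliest footprint witnessing tightness. Let $\theta_s$ be the endpoint of $I_s$ facing $I_r$. Of the two sites revealed at step $s$, one is at distance $A-1$ from $\theta_s$; call it $i_s$. The other is at distance $A$. Call $s$ \emph{suspicious} if it is tight and $i_s$ is marked.

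Tightness and $i_s$ are determined before the values at step $s$ are seen. The site $i_s$ has not been revealed earlier, because $w_s=0$. So the terms $\mathbf 1_{\{s\text{ tight}\}}(\xi_{i_s}-1/A)$ are martingale differences, with total variance at most $n/A$. By Chebyshev's inequality, their sum is at least $-n/(32A)$, except with probability at most $1024A/n=o(1)$. Outside this exceptional event, $n/16$ or more tight steps yield at least $n/(32A)$ suspicious ones.

Fix $t\ge t_0$ and a suspicious step $s$. There are two possibilities.
\begin{itemize}
\item No later footprint up to time $t$ contains $\theta_s$. No earlier one does either, so $\Lambda_t(\theta_s)=A$.
\item Some $I_{s'}$ with $s<s'\le t$ contains $\theta_s$. All footprints have length $2A$, so $I_{s'}$ lies within the union of $I_r$, $I_s$ and the gap between them. Hence $w_{s'}>A$.
\end{itemize}
Tight footprints are pairwise disjoint. So the points $\theta_s$ are distinct, and any one footprint contains at most two of them. By \eqref{eq:X}, $X_t$ is at least $A/2$ times the number of suspicious steps. This gives $X_t\ge n/64$, as required.

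\medskip\noindent
\emph{Step 4: Stopping early does not help.} Put $\rho=T/n$. We have
\[
c\sum_{t=0}^{T-1}\Big(1-\frac tn\Big)+(1-\rho)\frac{cn}2\ \ge\ \frac{cn}2+(1-\rho)\frac{cT}2 .
\]
Together with \eqref{eq:par} and \eqref{eq:X}, this gives
\begin{equation}\label{eq:L}
L-\frac{cn}2\ \ge\ (1-\rho)\Big(\frac{cT}2+\varepsilon\delta-\delta\chi\Big)+c\delta\sum_{t=0}^{T-1}X_t .
\end{equation}
The right side is always at least $-\delta$.

Let $E_2$ be the event that no mark is revealed in the first $\lceil4\delta/c\rceil$ steps. It fails with probability at most $2\lceil4\delta/c\rceil/A=10^{-4}+o(1)$. On $E_2$ we have $\delta\chi\le cT/4$.

Suppose both $E_1$ and $E_2$ hold. If $\rho\le0.9$, the right side of \eqref{eq:L} is at least
\[
(1-\rho)\Big(\frac{cT}4+\varepsilon\delta\Big)=\varepsilon\delta+\rho\Big((1-\rho)\frac{cn}4-\varepsilon\delta\Big)\ge\varepsilon\delta,
\]
because $\delta=o(cn)$. If $\rho>0.9$, it is at least
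\[
c\delta\,(0.1n-1)\frac n{64}=\Big(\frac1{640}-o(1)\Big)\delta\ge\varepsilon\delta .
\]
Consequently
\[
\mathbb E_0L\ge\frac{cn}2+\varepsilon\delta-(1+\varepsilon)\big(10^{-4}+o(1)\big)\delta\ge\frac{cn}2+\frac34\varepsilon\delta .
\]
By \eqref{eq:par}, $R\ge\frac12\sqrt c+\frac14\varepsilon\delta-O(c)$, and $\delta\sim c^{3/4}/400$. \qed

\subsection*{Proof of Theorem~\ref{thm:line}}

For $p=1$, inequality \eqref{eq:alg} gives $R\le\frac12\sqrt c+6c^{3/4}+O(c)$. Together with Lemma~\ref{lem:decoy}, this proves (a). Part (b) follows from (a), equation \eqref{eq:D} and Claim~\ref{cl:ratio}. Part (c) follows from Claim~\ref{cl:dir} by averaging. \qed

\subsection*{Proof of Theorem~\ref{thm:gap}}

\emph{Part (a).} The inequality is in Claim~\ref{cl:ratio}. For sharpness, fix $K\ge2$. Let $S$ consist of $n$ \emph{clusters}, each a copy of $\{1,\dots,K^2\}^K$, and let $c=1/(2n)$. Items in different clusters are at distance $1$. Distinct items in one cluster are at distance $1/2$ if they agree in some coordinate, and $1/4$ otherwise. This is a metric.

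A cluster cannot be covered by $K-1$ balls of radius below $1/2$. Indeed, given their centers, choose an item that agrees with the $i$th center in coordinate $i$ and differs from all of them in coordinate $K$. It is at distance $1/2$ from every center.

Consider a cover as in \eqref{eq:burn} with $w<1$. Each ball lies in one cluster. At most $(2w-1)^+n$ radii are $1/2$ or more, and at most $n$ lie in $[0,1/2)$. So $(2w-1)^+n+n/K\ge n$, which gives $D\ge1-1/(2K)$.

For a randomized strategy, first draw a uniform \emph{probe} from each cluster. Visit the clusters in uniformly random order and explore their probes. Call a cluster promising if its probe has shortfall at most $1/4=cn/2$, and in that case explore all its items. Stop after a cluster if it contains a target, or if it is promising and among the first $k=\lceil\sqrt n\,\rceil$, or if it is the last.

Fix $q$ and a target, and condition on the probes. The target's cluster fails to be promising only if its probe shares a coordinate with the target, which has probability at most $1/K$. In that event, the final shortfall plus the cost of the probes is at most $3/2$. Otherwise the argument for \eqref{eq:screen} applies, with zero in place of $a/m$. In either case, \eqref{eq:leads} bounds the expected number of clusters explored in full. Thus
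\[
R\le\frac{c(n+1)}2+\frac{ck}2+\frac3{2K}+cK^{2K}\Big(1+\frac nk\Big),
\]
which tends to $\frac14+\frac3{2K}$ as $n\to\infty$. Letting $K\to\infty$ shows that $D/R$ can be arbitrarily close to $4$.

\medskip\noindent
\emph{Part (b).} Inequality \eqref{eq:alg} gives $R\le(\frac12+o(1))c^{1/(p+1)}$. Claim~\ref{cl:plateau}, applied to the $(N+1)^p$ grid points with spacing $1/N$ and $N=\lceil c^{-1/(p+1)}\rceil$, gives the matching lower bound.

For $D$, comparing volumes in \eqref{eq:burn} gives
\[
1\le\sum_{j\ge1}\big(2(w-jc)^+\big)^p\le\frac{2^pw^{p+1}}{(p+1)c},
\]
which is the required lower bound.

Conversely, let $w=\gamma c^{1/(p+1)}$ with $2^p\gamma^{p+1}>p+1$. Fix $K$ so large that
\[
2^p\gamma^{p+1}K^{-p-1}\sum_{i=1}^{K-1}i^p>1.
\]
For $1\le i<K$, at least $w/(Kc)-1$ of the radii lie in $[iw/K,(i+1)w/K)$. Each supplies a cube of side $s_i=2iw/K$, and $\lceil1/s_i\rceil^{p-1}$ such cubes cover a slab of $S$ of thickness $s_i$. The $i$th group therefore covers slabs of total thickness at least $s_i^pw/(Kc)-o(1)$. For small $c$, these thicknesses sum to more than one, so the slabs can be stacked to cover $S$. Any center outside $S$ can be projected onto $S$ without losing coverage. Hence $D\le w$. \qed

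\end{document}
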